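# A short analysis of Frieze's greedy 2-matching algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frieze's theorem states that, for $c\ge15$, the algorithm 2GREEDY finds with high probability a 2-matching with $O(\log n)$ components in a random graph with $n$ vertices, $cn$ edges and minimum degree at least three. We give a short, self-contained proof without differential equations. The main device is to place the half-edges at random on a line and consume them from both ends.

## 1. Introduction

Let $G^{\delta\ge3}_{n,m}$ be uniform among simple graphs on $[n]$ with $m$ edges and minimum degree at least 3. A *2-matching* is a spanning subgraph of maximum degree at most 2. "Whp" means with probability $1-o(1)$.

### The algorithm

The algorithm 2GREEDY [1] maintains a graph $\Gamma$, initially the input, and a 2-matching $M$, initially empty. Write $d(v)$ for the degree of $v$ in $\Gamma$, and put
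$$r(v)=2-\deg_M(v),\qquad Y=\{v:r(v)=2,\ d(v)\ge3\}.$$
Call $v$ *saturated* if $r(v)=0$ and *urgent* if $1\le d(v)\le r(v)$. A *step at $v$* moves a uniformly random edge $vw$ at $v$ from $\Gamma$ to $M$, and then deletes all edges of $\Gamma$ at saturated vertices. The algorithm repeats the following.

1. If there is an urgent vertex, make a step at one (a *forced* step).
2. Otherwise, if $Y\ne\emptyset$, make a step at a random $v\in Y$ (a *free* step).
3. Otherwise, find a maximum matching $N$ of $\Gamma$, output $M\cup N$, and stop.

The choice among urgent vertices may be any rule that uses only the past and the current degrees and treats vertex labels symmetrically. This includes Frieze's rule, whose Step 1(b) is two consecutive forced steps. The matching $N$ may be found by any routine that sees only $\Gamma$.

Frieze describes a free step as choosing "a random edge $(v,w)$ incident with a vertex $v\in Y$". His transition probabilities [1, Lemma 6.1] are those of choosing $v$ and then a uniform edge at $v$, as above. We cover both natural laws for $v$:

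- **(A)** $v$ is uniform in $Y$.
- **(B)** $v$ is chosen proportionally to $d(v)$, so that $(v,w)$ is uniform among oriented edges with $v\in Y$.

**Theorem.** *Fix $c\ge15$ and let $m=cn+O(\sqrt n)$. Whp the output of 2GREEDY on $G^{\delta\ge3}_{n,m}$ has $O(\log n)$ components. Moreover, the number of components that are not cycles is bounded in probability.*

### Previous work and what is new

The first assertion is the main theorem of Frieze's 2011 paper [1], with the same constant 15. The later journal version states the constant 10, and numerical integration in [1] suggests about 2.5. We make no claim for $c<15$.

Later papers treat variants of the algorithm. Anastos and Frieze [2] obtain $O(n^{0.41})$ components for smaller $c$. Anastos [3] obtains a 2-factor for every $c>3/2$ by adding an augmentation phase. Bal, Bennett, Bohman and Frieze [4] obtain $n^{1/5+o(1)}$ components in random cubic graphs. Frieze and Haber [5] use a version driven by an ordering of the edges, which has different transition probabilities and is not considered here. I know of no other proof of the logarithmic bound.

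The proof in [1] follows a six-parameter Markov chain through four systems of differential equations. It mixes them into a "sliding trajectory" and compares this with a further approximate system, using computer calculations. It also needs a refined local limit theorem and the Frieze–Pittel theorem [6] on matchings in random graphs of minimum degree two.

What is new here is the proof, which uses none of these tools. It has three parts.

- A two-ended exposure of the edges shows that the remaining graph stays large and dense (Sections 3 and 4). This adapts the one-ended cut-off line of Kim [7] and the related method of Janson and Luczak [8].
- Low-degree vertices are then so rare that a crude drift bound controls the forced steps (Section 5).
- A first-moment bound gives a near-perfect matching of what remains (Section 6).

Section 7 then counts the components.

We also avoid [1, Lemma 5.1], which asserts that $\Gamma$ stays uniform given only lower bounds on most degrees. The probability of a given free step depends on the actual degrees, so conditioning on the step reweights the degree sequences. We use uniformity only given the whole degree sequence.

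Besides textbook probability, we quote two results.

- **Janson [9].** A uniform pairing of half-edges with degrees $D_v$ satisfying $\sum D_v^2=O(\sum D_v)$ is simple with probability bounded away from zero.
- **Gallai–Edmonds [10].** If a maximum matching of a graph $H$ misses $q$ vertices, then there is a set $A$ such that $H-A$ has $|A|+q$ factor-critical components. Each such component is a single vertex or contains a cycle.

## 2. The random graph

Let $G$ consist of $m$ independent uniform ordered pairs of vertices, conditioned on minimum degree at least 3. Conditioned further on being simple, it is $G^{\delta\ge3}_{n,m}$. Given its degrees $(D_v)$, it is a uniform pairing of half-edges.

The probability of a degree sequence is proportional to $1/\prod D_v!$. So the $D_v$ are independent copies of $\mathrm{Po}(\lambda)$ conditioned to be at least 3, further conditioned to have sum $2m$. Choose $\lambda$ so that the truncated variable has mean $2c$. Then $\lambda>27$, whence
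$$\mathbb P(\mathrm{Po}(\lambda)\le2)<10^{-9},\qquad 2c(1-10^{-9})\le\lambda\le2c.$$

By the classical local limit theorem, the sum equals $2m$ with probability $\Theta(n^{-1/2})$. Chebyshev's inequality gives the law of large numbers with failure probability $O(1/n)$ for any vertex statistic of finite variance, so that law survives the conditioning. In particular, whp
$$\sum_vD_v^2\le4.2c^2n,\qquad \sum_v2^{D_v}\le Cn,\tag{1}$$
where $C=C(c)$. We assume (1) throughout. It implies $\max D_v=O(\log n)$ and $\sum D_v^3=O(n)$.

By Janson's theorem, it suffices to show that the probability that $G$ is simple and a desired statement fails is $o(1)$. We use "whp" in this sense from now on, and abandon the run if a step picks a loop for $M$. All probabilities are computed in the multigraph model.

**Lemma 1.** *There is a constant $\delta>0$ such that whp the following hold.*

*(a) No set of $s$ vertices, $1\le s\le3\delta n$, spans at least $5s/4$ edges.*

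*(b) Every family of vertex-disjoint cycles has size $o(n)$.*

*(c) There are no sets $I\subset J$ with $|I|=\lceil0.18n\rceil$ and $|J|=\lceil0.29n\rceil$ such that the edges of $G[J]$ meeting $I$ form a matching.*

*Proof.* (a) Let $k=\lceil5s/4\rceil$. Any $2k$ given half-edges are paired among themselves with probability at most $(k/m)^k\le(s/n)^{5s/4}$. By (1), there are at most $(Cn)^s/s!$ ways to choose $s$ vertices and a subset of their half-edges. The failure probability is therefore at most $\sum_{1\le s\le3\delta n}(eC(s/n)^{1/4})^s$, which is $o(1)$ for small $\delta$.

(b) For fixed $k$, the expected number of $k$-cycles is at most $(\sum D_v^2/(2m-2k))^k=O(1)$. At most $n/k$ disjoint cycles are longer than $k$.

(c) First drop the conditioning on minimum degree. Fix $I$ and $J$, and let $b=|J|$. An edge lies in $J$ and meets $I$ with probability $p=0.29^2-0.11^2+o(1)=0.072+o(1)$. Summing over matchings in $J$, and using $(2k-1)!!\le2(b/e)^k$ for $2k\le b$, the probability in question is at most
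$$\sum_k\binom b{2k}(2k-1)!!\left(\frac{2m}{n^2}\right)^k(1-p)^{m-k}
\le2(1-p)^m\left(1+\sqrt{\frac{2mb}{e(1-p)n^2}}\right)^b.$$
There are at most $e^{0.795n}$ pairs $I,J$, since the entropy of $(0.18,0.11,0.71)$ is $0.7946\ldots$. So the union bound is at most $e^{(\varphi(c)+o(1))n}$, where
$$\varphi(c)=0.795+c\ln0.928+0.29\ln(1+\sqrt{0.23c}).$$
We have $\varphi(15)<-0.02$, and $\varphi'(c)\le\ln0.928+0.29/(2c)<0$ for $c\ge15$. Finally, the conditioning event has probability $\Omega(n^{-1/2})\,\mathbb P(\mathrm{Po}(\lambda)\ge3)^n\ge e^{-0.01n}$. ∎

## 3. Exposing the edges from both ends

Let $M_1,\Gamma_1$ be the values of $M,\Gamma$ when the algorithm reaches instruction 3. For the analysis only, we continue the process. We make a forced step whenever possible, and otherwise an *extra* step at any vertex with $1\le d(v)\le4$. Let $M_2,\Gamma_2$ be the result when neither is possible.

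We omit isolated vertices from $\Gamma_1$ and $\Gamma_2$. All their vertices then have $r(v)=1$, and $\Gamma_2$ has minimum degree at least 5.

We reveal the pairing only as needed. To move or delete an edge, we select a half-edge at the chosen or saturated vertex and reveal its *partner*. Deletions are made one at a time. The *history* consists of the degrees $D_v$ and all choices and pairs so far. Given the history, the remaining pairing is uniform. Thus $d(v)$ counts the unpaired half-edges at $v$. Write $\operatorname{vol}(A)=\sum_{v\in A}d(v)$ and $S=\operatorname{vol}([n])$.

To generate the random choices, give each half-edge an independent uniform point in $[0,\lambda]\times[0,1]$. Call its coordinates *position* and *height*. Also give each vertex an independent uniform height in $[0,1]$.

- For an edge moved to $M$, the partner is the **leftmost** other unpaired half-edge.
- For a deleted edge, the partner is the **rightmost** other unpaired half-edge.
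- Under (A), a free step selects the lowest vertex of $Y$ and a random unpaired half-edge at it. Under (B), it selects the lowest unpaired half-edge at $Y$.

These choices have the correct law. Indeed, $Y$ only shrinks, so permuting the relevant coordinates among the current candidates leaves the history unchanged.

The *window* is the open interval between the positions of the latest left partner and the latest right partner, initially $(0,\lambda)$. It contains the positions of all unpaired half-edges. Let $L$ be its length, and let $X_v$ count the half-edges of $v$, paired or not, with position in the window. Neither $L$ nor $X_v$ ever increases. Points at or to the left of the window's left end are *left points*, and this region is the *left strip*.

Apart from at most one edge of $M$, an unsaturated vertex has lost half-edges only as partners in deletions. These lie to the right of the window. Hence
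$$\begin{aligned}
r(v)=2&\ \Longrightarrow\ v\text{ has no left point, and }d(v)=X_v;\\
r(v)=1&\ \Longrightarrow\ v\text{ has at most one left point, and }X_v-1\le d(v)\le X_v.
\end{aligned}\tag{2}$$

Given the history and the windows so far, the $S-1$ candidate partners have independent uniform positions in the window. So each pairing decreases $\ln L$ by an independent exponential variable of mean $1/(S-1)$, and decreases $S$ by 2. While $S\ge n$, the means add up to $\frac12\ln(2m/S)+o(1)$ and the variances to $O(1/n)$. By Kolmogorov's inequality, whp
$$S/n=2c(L/\lambda)^2+o(1)\qquad\text{uniformly while }S\ge n.\tag{3}$$

The next lemma concerns only the random points, not the algorithm. A *staircase* is a subset of $[0,\lambda]\times[0,1]$ closed under moving left or down. Write $P_v(B)$ for the number of points of $v$ in a region $B$, and $|B|$ for its area.

**Lemma 2.** *Whp the following holds for all staircases $B$, axis-parallel rectangles $W\subseteq[0,\lambda]\times[0,1]$ disjoint from $B$, $s\in[0,1]$, integers $j\ge0$, and functions $f$ with $|f(k)|\le1+(k/c)^3$:*
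$$\frac1n\sum_{\substack{v:\ \mathrm{height}(v)>s\\ P_v(B)=j}}f(P_v(W))
=(1-s)\,\mathbb P(\mathrm{Po}(|B|)=j)\,\mathbb Ef(\mathrm{Po}(|W|))\pm10^{-6}.$$

*Proof.* The main term is the mean contribution of a vertex whose points form a rate-one Poisson process. Conditioning on at least three points changes this mean by less than $10^{-7}$. This is because the excluded event has probability below $10^{-9}$, $|f|<2$ on it, and $\mathbb E[1+(\mathrm{Po}(\lambda)/c)^3]<10$.

Uniform convergence to the conditioned mean follows as in the Glivenko–Cantelli theorem. By (1), vertices of degree above a large constant contribute arbitrarily little. Classify the other vertices using a $k\times k$ grid, by their number of points in each cell and the row containing their height. There are finitely many types, and each type's frequency obeys the law of large numbers.

The type determines a vertex's contribution unless its height is in the row of $s$, or it has a point in one of the $O(k)$ cells meeting the boundary of $B$ or $W$. These exceptions form an $O(1/k)$ fraction of the vertices. Now take $k$ large. ∎

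We need six Poisson expectations. For $X\sim\mathrm{Po}(L)$ with $L=15$, their values to five decimals are:

| $\mathbb P(X\le5)$ | $\mathbb P(X\le2)$ | $\mathbb E2^{-X}$ | $\mathbb E(X/L)^3$ | $\mathbb E(X/L-1.2)^+$ | $\mathbb E(1-X/L)^+$ |
|---|---|---|---|---|---|
| 0.00279 | 0.00004 | 0.00055 | 1.20444 | 0.03451 | 0.10244 |

None is larger when $L\ge15$. For the first three this is clear. For the last three, thin $X$ to $X'\sim\mathrm{Po}(15)$ and apply Jensen's inequality to $X/L=\mathbb E(X'/15\mid X)$.

Let $V_j$ be the set of vertices with exactly $j$ left points. Apply Lemma 2 with $s=0$, $W=\text{window}\times[0,1]$, and $B$ either empty or the left strip. Since $xe^{-x}\le1/e$, whenever $L\ge c$ we obtain
$$\#\{v:X_v\le5\}+\#\{v:X_v\le2\}\le0.003n,\tag{4}$$
$$\sum_{v\in V_0}(X_v-L)\ge-10^{-6}Ln,\qquad\sum_{v\in V_1}(L-X_v)^+\le0.038Ln,\tag{5}$$
$$\sum_v2^{-X_v}\le0.0006n,\qquad\sum_vX_v^3\le1.21L^3n,\qquad\sum_v(X_v-1.2L)^+\le0.035Ln.\tag{6}$$

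## 4. The remaining graph stays large

Let $U$ be the set of unsaturated vertices.

**Proposition 3.** *Whp, before and after every step of the extended process,*
$$L\ge c,\qquad |U|\ge0.582n,\qquad S\ge0.505Ln.$$

*Proof.* We use induction on the number of steps. The bounds hold initially. If they hold before a step, then (3) gives $2cL/\lambda^2\ge0.505-o(1)$, so $L\ge1.009c$. The step changes $S$ by $O(\log n)$, so by (3) we still have $L\ge c$ afterwards. It remains to deduce the other two bounds. Put $y=|Y|/n$.

**(i) $Y$ has nearly its share of the half-edges.** We claim that between steps, whenever $L\ge c$,
$$\operatorname{vol}(Y)/S\ge y-0.0246.\tag{7}$$

Under (A), let $s$ be the height of the last vertex chosen in a free step, $B$ the left strip, and $W=\text{window}\times[0,1]$.

Under (B), let $h_i$ be the height of the half-edge selected in the $i$th free step, and $x_i$ the right end of the window at that time. The $h_i$ increase; let $h$ be the latest. Take $s=0$ and $W=\text{window}\times(h,1]$. Let $B$ be the union of the left strip and the rectangles $[0,x_i)\times[0,h_i]$. Before the first free step, take $s=h=0$.

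In both cases $|W|\ge L-|B|$. Let $Y^*$ consist of the vertices of height above $s$ with no point in $B$. On $Y^*$ we have $X_v=P_v(W)$. Also $Y\subseteq Y^*$, by (2) and because free steps select the lowest candidate.

A vertex of $Y^*\setminus Y$ was never chosen in a free step and never supplied a left partner. So it left $Y$ through deletions and has $X_v\le2<L$. Lemma 2 now gives
$$\operatorname{vol}(Y)-L|Y|\ge\sum_{v\in Y^*}(P_v(W)-L)\ge-n|B|e^{-|B|}-10^{-6}Ln\ge-\left(\frac1{15e}+10^{-6}\right)Ln.$$
It also gives $S\le\sum_vX_v\le(1+10^{-6})Ln$, and (7) follows.

**(ii) There are few free steps.** The $i$th free step removes at least $1+\eta_i$ vertices from $Y$, where $\eta_i$ indicates that $w\in Y\setminus\{v\}$. It therefore decreases $\ln(|Y|+0.975n)$ by at least
$$\xi_i=\frac{1+\eta_i}{|Y|+0.975n},$$
with $|Y|$ evaluated before the step. There are at most $n$ steps and $\xi_i=O(1/n)$. By Azuma's inequality, whp all partial sums of $\xi_i-\mathbb E(\xi_i\mid\text{history})$ are uniformly $o(1)$. We assume this event from the outset.

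At every free step so far, (7) gives $\mathbb E(\eta_i\mid\text{history})\ge y-0.025$, so $\mathbb E(\xi_i\mid\text{history})\ge1/n$. The number $t$ of free steps so far thus satisfies
$$\frac{2t}n+y\le2\ln\frac{1.975}{y+0.975}+y+o(1)\le2\ln\frac{1.975}{0.975}+o(1)<1.412,$$
since the middle expression is decreasing in $y\in[0,1]$.

**(iii) Many vertices are unsaturated.** Let $n_2=\#\{v:r(v)=2\}$. Summing $r(v)$ gives $|U|+n_2=2n-2|M|$.

By (2), a vertex at which a non-free step was made has $X_v\le5$. If two such steps were made at $v$, or if $r(v)=2$ and $v\notin Y$, then at some time $r(v)=2$ and $d(v)\le2$, so $X_v\le2$. Hence (4) gives
$$2(|M|-t)+(n_2-|Y|)\le0.006n.$$
Therefore $|U|\ge(2-1.412-0.006)n=0.582n$.

**(iv) They carry many half-edges.** By (2), $U\subseteq V_0\cup V_1$. A saturated vertex of $V_0$ received both its edges of $M$ from steps made at it. At most one of these steps was free, so the vertex has $X_v\le5<L$. Thus (2) and (5) give
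$$\begin{aligned}
S\ge\sum_{v\in U}(X_v-1)&\ge(L-1)|U|+\sum_{v\in V_0}(X_v-L)-\sum_{v\in V_1}(L-X_v)^+\\
&\ge\left(\tfrac{14}{15}\cdot0.582-0.0381\right)Ln\ge0.505Ln.
\end{aligned}$$
This completes the induction. ∎

## 5. The greedy steps lose almost nothing

At the end of the extended process, define the *loss* $\ell=\sum_{v\notin V(\Gamma_2)}r(v)$.

**Lemma 4.** *The loss $\ell$ is bounded in probability, and whp $M_1$ has $O(\log n)$ cycles.*

*Proof.* Stop the process, even in the middle of a step, if $S-1<cn/2$ or if more than $0.003n$ unsaturated vertices have degree at most 3. This is a stopping time for the history. By Proposition 3, (2) and (4), whp it never occurs. We work with the stopped process.

The difference $d(v)-r(v)$ is initially positive. It is unchanged when an edge moves to $M$, and falls by one when a deletion hits $v$. So $\ell$ is at most the number of deletions that hit an urgent vertex.

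As in [1], let $\zeta$ be the total degree of the urgent vertices. Moving an edge to $M$ never increases $\zeta$, and in a forced step it decreases $\zeta$ by at least 1. A deletion increases $\zeta$ only if it hits an unsaturated vertex of degree at most 3, and then by at most 2. The expected increase per deletion is thus at most
$$2\cdot\frac{3\cdot0.003n}{cn/2}=\frac{0.036}c.$$
A forced step makes at most $D_w$ deletions, and $\mathbb ED_w\le\sum D_v^2/(cn/2)\le8.4c$. Its expected change in $\zeta$ is therefore at most $-1+8.4\cdot0.036<-1/2$.

Every step makes at most $D_w+3$ pairings, each changing $\zeta$ by at most 2. Also $\mathbb ED_w^2=O(1)$, by (1). Since a step is forced whenever $\zeta>0$, the value $\zeta_i$ before step $i$ satisfies
$$\mathbb E(\zeta_{i+1}^2-\zeta_i^2\mid\text{history})\le-\zeta_i+O(1).$$
Summing over the at most $n$ steps gives $\mathbb E\sum_i\zeta_i=O(n)$.

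Given the history before step $i$, the expected number of its deletions that hit an urgent vertex is at most
$$\frac{\mathbb E[(D_w+3)(\zeta_i+2D_w+6)]}{cn/2}=O\left(\frac{\zeta_i+1}n\right).$$
The expected total is $O(1)$, which proves the first claim.

A step closes a cycle only if $w$ is the other end of the path of $M$ containing $v$. This has conditional probability $O((\log n)/n)$. So the number of cycles is dominated by a binomial variable of mean $O(\log n)$, and Chernoff's bound applies. ∎

## 6. A near-perfect matching

**Lemma 5.** *Whp a maximum matching of $\Gamma_2$ misses at most $1/\delta$ vertices.*

*Proof.* Suppose not. By Gallai–Edmonds there is a set $A$, of size $a=\alpha n$, such that $\Gamma_2-A$ has more than $a+1/\delta$ components that are single vertices or contain a cycle.

**The set $A$ is not small.** Suppose $\alpha\le\delta$. More than $a$ components have at most $\delta n$ vertices, so some union $T$ of them satisfies $a<|T|\le2\delta n$. As $\Gamma_2$ has minimum degree at least 5, the set $T\cup A$ spans at least $5|T|/2\ge5|T\cup A|/4$ edges. This contradicts Lemma 1(a).

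So $\alpha>\delta$. By Lemma 1(b), there is a set $I$ of $i=a-o(n)$ vertices of $\Gamma_2-A$ all of whose neighbours in $\Gamma_2$ lie in $A$. Here the $o(n)$ term is deterministic.

**The set $A$ is not large.** Let $J=V(\Gamma_2)\setminus A$. Since $|J|>a$, Proposition 3 and Lemma 4 give
$$|J|\ge\tfrac12|V(\Gamma_2)|\ge\tfrac12(|U|-\ell)\ge\lceil0.29n\rceil.$$
No edge of $G[J]$ was deleted, because $J$ contains no saturated vertex. So the edges of $G[J]$ meeting $I$ all lie in $M_2$, and they form a matching because $r=1$ on $J$. Lemma 1(c), applied to subsets of $I$ and $J$, gives $\alpha\le0.18+o(1)$.

**The intermediate sizes.** Condition on the final history and window. Then $\Gamma_2$ is a uniform pairing, and we may assume that its degrees satisfy the consequences of (2), (6) and Proposition 3 used below. Fix $a$ with $\delta<\alpha\le0.18+o(1)$. Every set $A$ of $a$ vertices satisfies
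$$\operatorname{vol}(A)\le(1.2\alpha+0.035)Ln\le\frac{S-1}2.$$
By Hölder's inequality it also satisfies
$$\operatorname{vol}(A)^3\le1.21\alpha^2(Ln)^3\le10\alpha^2(S-1)^3.$$

Put $z=\min\{1/2,(10\alpha^2)^{1/3}\}$. For $I$ disjoint from $A$, the probability that all half-edges of $I$ are paired into $A$ is either zero or
$$\prod_{0\le j<\operatorname{vol}(I)}\frac{\operatorname{vol}(A)-j}{S-1-2j}\le z^{\operatorname{vol}(I)}.$$
The inequality holds because the first factor is at most $z\le1/2$, so the factors do not increase.

As all degrees in $\Gamma_2$ are at least 3, (2) and (6) give
$$\sum_{v\in V(\Gamma_2)}z^{d(v)}\le(2z)^3\sum_{v\in V(\Gamma_2)}2^{-d(v)}\le80\alpha^2\cdot0.0012n\le\frac{\alpha^2n}{10}.$$
The expected number of pairs $(A,I)$ is therefore at most
$$\binom na\frac{(\alpha^2n/10)^i}{i!}\le\left(\frac{e^2}{10}\right)^ae^{o(n)}.$$
Since $e^2<10$ and $a>\delta n$, the sum over $a$ is $o(1)$. ∎

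## 7. Proof of the theorem

Let $F=M_1\cup N$ be the output.

**Paths.** Exactly $n-|F|$ components of $F$ are paths, counting isolated vertices. The edges of $M_2\setminus M_1$, together with a maximum matching of $\Gamma_2$, form a matching of $\Gamma_1$. Since $N$ is maximum, Lemma 5 gives, whp,
$$2|F|\ge2|M_2|+|V(\Gamma_2)|-1/\delta=2n-\ell-1/\delta.$$
By Lemma 4, the number of paths is bounded in probability.

Lemma 4 also bounds the cycles contained in $M_1$. To count the others, condition on the history up to instruction 3. Degrees and $S$ now refer to $\Gamma_1$, and we may assume $S\ge2n$. By (1), there is a constant $K$ with $\sum_{D_v>K}D_v^2\le n/2$.

**Cycles through a vertex of $\Gamma_1$ of degree at most $K$.** The unconditional law of $(M_1,\Gamma_1)$ is invariant under relabelling. So, without changing the law of the number of components, we may assume that the matching routine first relabels the vertices at random. The conditional law of $\Gamma_1$, and hence that of $N$, is then invariant under permutations of the vertices of any one degree $j$.

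Split each vertex of degree $j$ into two copies, one carrying its edge of $M_1$ and the other its edge of $N$, if any. By the invariance, the law of $F$ is unchanged if we glue the copies back together by a uniformly random bijection.

Do this one copy at a time. When $k$ choices remain, at most one of them closes a cycle. So the number $Z_j$ of cycles closed satisfies
$$\mathbb E2^{Z_j}\le\prod_{k=1}^n(1+1/k)=n+1.$$
By Markov's inequality, whp $Z_j\le2\log_2n$ for every $j\le K$.

**The remaining cycles.** For $v\in V(\Gamma_1)$, let $v^*$ be the other end of its path in $M_1$. A remaining cycle with $k$ edges of $N$ gives distinct vertices $v_1,v_1^*,\dots,v_k,v_k^*$, all of degree above $K$, such that $v_1^*v_2,\dots,v_k^*v_1$ are edges of $\Gamma_1$.

Any $k\le n/2$ prescribed disjoint pairs of half-edges occur with probability at most $(S-n)^{-k}\le n^{-k}$. Moreover,
$$\sum_{v:\ d(v),\,d(v^*)>K}d(v)d(v^*)\le\sum_{D_v>K}D_v^2\le n/2.$$
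The expected number of such cycles is thus at most $\sum_{k\ge1}2^{-k}=1$.

Altogether, whp $F$ has $O(\log n)$ components. ∎
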